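# Uniform strong asymptotics of Heine–Stieltjes and Van Vleck polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain an asymptotic formula for the polynomial solutions of a Lamé equation of any order with complex coefficients. It is uniform over all Van Vleck polynomials, holds on the curves that carry the zeros, and reaches the singular points up to distance $O(1/n)$ in the natural metric. The error of the leading term has the optimal order, and a truncated expansion has an exponentially small error. For second order equations we also give necessary and sufficient quantization conditions whenever the turning points and poles are distinct. They locate all Van Vleck zeros of a Heun equation with non-collinear singularities, including those near the Chebotarev center.

## 1. Lamé equations of order two and higher

The problem of Heine and Stieltjes asks for the polynomials $V_n$ such that
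$$Ay''+By'=n(n+\alpha-1)V_n\,y \tag{1.1}$$
has a polynomial solution of degree $n$. Here $A$ is monic of degree $p+1$ with simple complex zeros, and $B=\alpha z^p+\cdots$. We treat (1.1) together with its analogue of order $k\ge2$,
$$\sum_{j=1}^kA_j\,y^{(j)}=\Lambda_nV_n\,y,\qquad \Lambda_n=\sum_{j=1}^k\alpha_j\,n(n-1)\cdots(n-j+1), \tag{1.2}$$
where $p\ge1$ and $A_j=\alpha_jz^{j+p-1}+\cdots$. We assume that $A=A_k$ is monic with simple zeros, and write $B=A_{k-1}$, $\alpha=\alpha_{k-1}$.

A monic solution $Q_n$ of degree $n$ is a *Heine–Stieltjes polynomial*. The corresponding $V_n$, monic of degree $p-1$, is a *Van Vleck polynomial* of index $n$. Shapiro [12, Theorem 9] proved that the zeros of both approach the convex hull of the zeros of $A$. We fix $L_0$ such that, for large $n$, all zeros of $AV_nQ_n$ lie in $|z|\le L_0$.

The weak asymptotics of $Q_n$ was found in [9, 14] for $k=2$, and by Holst and Shapiro [7] for all $k$. The strong asymptotics for $k=2$ is due to Martínez-Finkelshtein and Rakhmanov [8, Theorem 2.1]. They obtained a WKB formula with relative error $o(1)$ at a fixed distance from a system of at most $2p-1$ arcs. Assuming that the arcs stay apart, they derived necessary conditions on $V_n$, and they conjectured a converse for $p=2$. The method was applied to Padé denominators in [10].

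For higher order, asymptotic expansions away from the zeros are known when $p=1$, so that $V_n\equiv1$ [3, 4]. For $p=2$, uniform WKB asymptotics is an unproved step in the program of [13, Section 6].

The obstacle to uniformity is that the zeros of $V_n$ move with $n$. They may approach each other, the zeros of $A$, or the arcs, at any speed. Theorems 2.2 and 2.3 below cover all these situations with the same constants. Section 4 removes the separation hypothesis on the arcs from the conditions on $V_n$ and proves their sufficiency.

Several ideas are borrowed. The flow in Section 3.4 is a finite-$n$ version of the gradient flow used in [7], which builds on Bergkvist and Rullgård [1]. Progressive paths and optimal truncation are classical, see [11]. Section 4 uses the WKB triangulation and Wronskians of recessive solutions, as in Gaiotto, Moore and Neitzke [6]. Related quantization conditions for the quasi-exactly solvable quartic oscillator appear in [2].

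Throughout, $n$ is sufficiently large. Unless stated otherwise, this threshold and the constants $c,C>0$ depend only on $A_1,\dots,A_k$. In particular, they do not depend on the choice of $V_n$.

## 2. Uniform asymptotic formula for Heine–Stieltjes polynomials

Let $\mathcal S$ be the set of zeros of $AV_n$. Put $R=V_n/A$ and
$$\omega=R^{1/k}dz,\quad \xi=\int^z\omega,\quad \lambda=n+\frac\alpha k-\frac{k-1}2,\quad H=R^{-\frac{k-1}{2k}}\exp\Big(-\int^z\frac{B}{kA}\,dt\Big).$$
In $\mathcal E=\{|z|\ge5L_0\}$ we call the branch $\omega\sim dz/z$ *principal*. There we normalize by $\xi=\log z+O(1/z)$ and $He^{\lambda\xi}\sim z^n$. The truncations of the formal WKB solution are
$$\Psi_N=H\exp\Big(\lambda\xi+\sum_{m=2}^{N}\lambda^{1-m}\int_\infty^z\sigma_m\,\omega\Big),\qquad N\ge1, \tag{2.1}$$
where the $\sigma_m$ are computed recursively from (3.2) below. For $k=2$, $\Psi_1$ is the function $H_n\zeta_n^{\lambda_n}$ of [8].

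Lengths, distances, balls and areas refer to the flat metric $ds=|\lambda\omega|$, unless they are called Euclidean. The accuracy at $z$ is governed by
$$r(z)=\min\{|\lambda|,\ \operatorname{dist}(z,\mathcal S)\}.$$
At a fixed Euclidean distance from $\mathcal S$ we have $r\asymp n$.

**Definition 2.1.** A piecewise smooth path in $\mathbb C\setminus\mathcal S$ is *progressive* for a branch of $\omega$ if $|\arg(\lambda\omega)|\le\pi/k$ along it. Fix $K>0$. A path $\gamma$ from $z$ to a point of $\mathcal E$ is *admissible* if it is progressive for the branch that is principal at its end, and
$$\int_\gamma r^{-2}\,ds\le K/r(z). \tag{2.2}$$
Let $J(z)$ be the set of branches of $\omega$ at $z$ that arise in this way. For each $j\in J(z)$ choose any one admissible path, and let $\Psi_N^{(j)}(z)$ be the continuation of $\Psi_N$ from $\mathcal E$ back along it.

These objects are defined without reference to $Q_n$.

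**Theorem 2.2.** *For every sufficiently large $K$ there is a constant $C$ with the following property. Let $Q_n$ be any Heine–Stieltjes polynomial of (1.2), let $z\in\mathbb C$, and let $1\le N\le r(z)/C$. Then $J(z)\neq\emptyset$ and*
$$\Big|Q_n(z)-\sum_{j\in J(z)}\Psi_N^{(j)}(z)\Big|\le\Big(\frac{CN}{r(z)}\Big)^N\max_{j\in J(z)}\big|\Psi_N^{(j)}(z)\big|. \tag{2.3}$$

For $N=1$ the error factor is $C/r(z)$. For $N=\lfloor r(z)/(eC)\rfloor$ it is $O(e^{-cr(z)})$. The only points excluded are those within $O(1/n)$ of $\mathcal S$ in the metric $|\omega|$.

The next theorem, in which $K$ is fixed as above, says where a single term prevails.

**Theorem 2.3.** *For every $Q_n$ there is a finite planar forest $\Gamma_n$, whose vertices include $\mathcal S$, with the following properties.*

*(i) $\Gamma_n$ has at most $C$ edges and total length $O(n)$. If $k=2$, its vertex set is $\mathcal S$, so it has at most $2p-1$ edges. The principal branch of $\omega$ is single-valued in the domain $\mathbb C\setminus\Gamma_n$.*

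*(ii) Each edge consists of at most two Euclidean segments of $ds$-length $\le C$ and at most one analytic arc. The arc lies within distance $1$ of a geodesic on which $\operatorname{Re}\lambda(\omega_i-\omega_j)=0$ for two distinct branches $\omega_i,\omega_j$.*

*(iii) The Hausdorff distance between $\Gamma_n$ and $\mathcal S\cup\{Q_n=0\}$ is at most $C$.*

*(iv) Let $z\notin\Gamma_n$ and $1\le N\le r(z)/C$. There is an admissible path from $z$ avoiding $\Gamma_n$, and the continuation of $\Psi_N$ along any such path satisfies*
$$\Big|\frac{Q_n(z)}{\Psi_N(z)}-1\Big|\le\Big(\frac{CN}{r(z)}\Big)^N+C\exp\Big(-2\sin\frac\pi k\,\operatorname{dist}(z,\Gamma_n)\Big). \tag{2.4}$$

For $k=2$ the geodesics in (ii) are trajectories of $-\lambda^2R\,dz^2$, and $\operatorname{Re}\xi$ is constant up to $O(1/n)$ on each edge. Taking $N=1$ and $z$ at a fixed Euclidean distance from $\Gamma_n$ gives the formula of [8, Theorem 2.1], with error $O(1/n)$.

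The order $1/r$ for $N=1$ cannot be improved. For the Legendre equation and $z=\cosh t$, one finds $\sigma_2=-1/(8\sinh^2t)$, so that $\Psi_2/\Psi_1=\exp\big((\coth t-1)/(8\lambda)\big)$. For $C/n\le t\le1$ we have $r=\lambda t$, and (2.4) with $N=2$ gives $|Q_n/\Psi_1-1|\asymp1/r$. Multiplying the equation by a polynomial with distant simple zeros gives an example for every $p$.

## 3. WKB analysis of the polynomial solutions

### 3.1. The flat metric

Let $\delta(z)$ be the Euclidean distance from $z$ to $\mathcal S$.

**Lemma 3.1.** *(a) We have $r\asymp n|R|^{1/k}\delta$. The set $\mathbb C\setminus\mathcal E$ has diameter $O(n)$, and $r\asymp\operatorname{dist}(\cdot,\mathcal S)$ on it. There is $c_0\in(0,1/2)$ such that $\lambda\xi$ maps the ball of radius $c_0r(z)$ about $z$ bijectively onto a disc.*

*(b) The set $\{\operatorname{dist}(\cdot,\mathcal S)\le t\}$ has area at most $Ct^2$.*

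*(c) For $T\ge1$ and $n\ge n(T)$, the set $\{r\le T\}$ is covered by the interiors of disjoint closed Euclidean discs, centered in $\mathcal S$, whose radii and boundary circles have $ds$-length at most $CT$.*

*Proof.* For bounded $z$ and $t$ put
$$m(z,t)=nt\prod_{V_n(v)=0}(t+|z-v|)^{1/k}\prod_{A(a)=0}(t+|z-a|)^{-1/k},$$
with multiplicities. Partial fractions give $|A(x)|^{-1/k}\le C\sum_a|x-a|^{-1/k}$. Since $1/k<1$, the radii and the boundary of the disc $|x-z|\le t$ therefore have length at most $Cm(z,t)$.

The annulus $t/2<|x-z|<t$ contains a concentric annulus of width $ct$ at Euclidean distance at least $ct$ from $\mathcal S$. There $|x-s|\asymp t+|z-s|$ for all $s\in\mathcal S$. Hence every path from $z$ to the circle $|x-z|=t$ has length at least $cm(z,t)$.

Taking $t=\delta(z)$ gives the estimates for $r$ on bounded sets, and taking $t=5L_0$ gives the diameter bound. For large $z$, both $r$ and $n|R|^{1/k}\delta$ are comparable to $n$. Also, $R^{1/k}$ is nearly constant on $|x-z|\le c\delta(z)$, so $\xi$ is univalent there. This proves (a).

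A shortest path to $\mathcal S$ is straight. So the set in (b) is covered by images of sectors of radius $t$, and the sum of their angles is bounded.

For (c), choose for each $s\in\mathcal S$ a radius $t_s\le1$ with $m(s,t_s)=CT$. This is possible since $m(s,0+)=0$ and $m(s,1)\asymp n$. The discs $|x-s|<t_s$ cover $\{r\le T\}$. Whenever two closed discs meet, discard the smaller and triple the larger. This happens at most $|\mathcal S|$ times, and $m(s,3t)\le Cm(s,t)$. ∎

### 3.2. Liouville's transformation and the formal solution

In this subsection primes denote $d/d\xi$. The substitution $y=Hw$ turns (1.2) into
$$w^{(k)}+\sum_{l=2}^kg_l\,w^{(k-l)}=\Lambda_nw,\qquad \Lambda_n=\lambda^k+\sum_{l=2}^ke_l\lambda^{k-l}, \tag{3.1}$$
with constants $e_l$. The terms with $l=1$ vanish by the choice of $H$ and $\lambda$.

Give $d\log R/dz$ weight $1$ and $A_j/A$ weight $k-j$, and let each $z$-derivative add $1$. Then $R^{l/k}g_l$ is a differential polynomial of weight $l$ in these functions, so it is $O(\delta^{-l})$. With $d=r/|\lambda|\le1$, Lemma 3.1 gives $|g_l|\le Cd^{-l}$.

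Let $\hbar=1/\lambda$. For $\sigma=\hbar w'/w$, equation (3.1) becomes
$$\mathcal R(\sigma):=P_k-1+\sum_{l=2}^k\hbar^l(g_lP_{k-l}-e_l)=0,\qquad P_0=1,\quad P_{j+1}=\sigma P_j+\hbar P_j'. \tag{3.2}$$
With $V_n$ frozen and $\hbar$ regarded as a variable, (3.2) has a unique formal solution with constant term $1$. It has the form $1+\sum_{m\ge2}\sigma_m\hbar^m$. Let $\sigma^{[N]}$ be its part of degree at most $N$.

On the principal branch $g_l$ is holomorphic at infinity. Applying the left side of (1.2) to $He^{\lambda\xi}\sim z^n$, with $n$ arbitrary, shows that $g_l(\infty)=e_l$. By induction $\sigma_m(\infty)=0$. Thus (2.1) is well defined, and $\Psi_N/z^n$ is holomorphic and equal to $1$ at infinity.

We write $\epsilon_N(t)=(CN/t)^N$, where $C$ may increase from one occurrence to the next. We use this notation only when $t/N$ exceeds a sufficiently large constant. Then $\epsilon_N(t)=O(1/t)$ uniformly in $N$, and $e^{-ct}\le\epsilon_N(t)$.

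**Lemma 3.2.** *For $\hbar=1/\lambda$ and $1\le N\le r/C$,*
$$\big|\hbar^i(\sigma^{[N]}-1)^{(i)}\big|\le Cr^{-2}\quad(0\le i\le k),\qquad|\mathcal R(\sigma^{[N]})|\le\epsilon_N(r)/r.$$

*Proof.* Let $\varrho=c_0d(z)$, and let $D_j$ be the $\xi$-disc about $z$ of radius $\varrho(1-j/(2N))$. Let $\hbar$ range over $|\hbar|\le\eta^2\varrho/N$, where $\eta$ is a small constant.

If $|\sigma-1|\le\eta$ on $D_j$, Cauchy's estimates give $\mathcal R(\sigma)=k(\sigma-1)+O(\eta^2)$ on $D_{j+1}$. So $\sigma-\mathcal R(\sigma)/k$ is again within $\eta$ of $1$ there. Each such step makes one more coefficient agree with the formal solution. Starting from $1$ and making $N$ steps, we obtain from Cauchy's estimates in $\hbar$
$$|\sigma_m|\le\eta\,\big(N/(\eta^2\varrho)\big)^m\quad\text{on }D_N,\qquad 2\le m\le N.$$

The case $N=m$ gives $|\sigma_m\lambda^{-m}|\le(Cm/r)^m$. Summing over $2\le m\le N$ and using Cauchy's estimates proves the first claim.

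For $|\hbar|\le\eta^2\varrho/(2N)$ the sum $\sigma^{[N]}$ is bounded on $D_N$, so $\mathcal R(\sigma^{[N]})$ is bounded at $z$. It is a polynomial in $\hbar$ divisible by $\hbar^{N+1}$. By Schwarz's lemma, its modulus at $\hbar=1/\lambda$ is at most $C(CN/r)^{N+1}\le\epsilon_N(r)/r$. ∎

### 3.3. Local asymptotics

Near a point with $r\ge CN$, let $\omega_0,\dots,\omega_{k-1}$ be the branches of $\omega$. Put $\psi_j=H\exp\big(\lambda\int\sigma^{[N]}\omega_j\big)$, with $\sigma^{[N]}$ computed on the branch $\omega_j$. Define functions $c_j$ by
$$Q_n^{(i)}=\sum_jc_j\psi_j^{(i)},\qquad0\le i<k.$$
Rewrite these equations for $Q_n/H$ and $\psi_j/H$ in the variable $\lambda\xi$, and divide the $j$-th column by $\psi_j/H$. By Lemma 3.2, the matrix is then the Vandermonde matrix of the $k$-th roots of unity plus $O(r^{-2})$. So the $c_j$ are well defined.

We call $q_j=c_j\psi_j$ the *modes* of $Q_n$. The mode $q_j$ depends on the branch $\omega_j$ but not on the normalization of $\psi_j$. Thus $M=\max_j|q_j|$ is single-valued, and $Q_n=\sum_jq_j$. Modes for different $N$ differ by $O(r^{-2}M)$. Variation of constants and Lemma 3.2 give
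$$dq_j=q_j\,d\log\psi_j+O\big(M\epsilon_N(r)/r\big)\,ds, \tag{3.3}$$
$$d\log\psi_j=\lambda\omega_j+d\log H+O(r^{-2})\,ds,\qquad d\log H=O(r^{-1})\,ds. \tag{3.4}$$

**Lemma 3.3.** *Let $\gamma$ start at $z$ and satisfy (2.2), and let $N\le r(z)/C$. Constants may depend on $K$. Assume that $\gamma$ is progressive for $\omega_0$, or that $M\le2|q_0|$ on $\gamma$. Put $f_j=q_j/\psi_0$, $\mu=\max_j|f_j(z)|$ and $\epsilon=\epsilon_N(r(z))$. Then on $\gamma$*
$$|f_j|\le4\mu,\qquad|f_0-f_0(z)|\le\epsilon\mu.$$
*If moreover $\gamma$ has length $t$ and $\operatorname{Re}\lambda(\omega_0-\omega_j)\ge\kappa\,ds$ on it, with $\kappa>0$, then $|f_j|\le(2e^{-\kappa t}+\epsilon)\mu$ at its end.*

*Proof.* Since $r$ is $1$-Lipschitz, (2.2) gives $r\ge r(z)/(K+1)$ on $\gamma$. Using (2.2) again, $\int_\gamma\epsilon_N(r)r^{-1}ds\le\epsilon_N(r(z))$. By (3.3),
$$df_j=f_j\,d\log(\psi_j/\psi_0)+O\big(\epsilon_N(r)/r\big)\max_i|f_i|\,ds.$$

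On a progressive path $\operatorname{Re}\lambda(\omega_j-\omega_0)\le0$. By (3.4), $|\psi_j/\psi_0|$ then grows by at most a factor $2$ along any part of $\gamma$, and Gronwall's inequality gives $|f_j|\le4\mu$. Under the other hypothesis, the same bound follows from $|f_j|\le2|f_0|$ and $|d\log f_0|\le\epsilon_N(r)r^{-1}ds$.

Inserting this bound in the error term and integrating the linear equation proves the remaining claims. ∎

Suppose that $M\le2|q_0|$ in the ball of radius $t\le c_0r(z)$ about $z$. Apply the lemma to the radius that ends at $z$ and on which $\lambda(\omega_0-\omega_j)>0$. This yields
$$|q_j(z)/q_0(z)|\le Ce^{-2t\sin(\pi/k)}+\epsilon_N(r(z)),\qquad j\ne0. \tag{3.5}$$

**Lemma 3.4.** *Let $\omega_0$ be the principal branch and $N\le n/C$. In $\mathcal E$ the mode $q_0$ is strictly larger in modulus than the others, and $|q_0/\Psi_N-1|\le\epsilon_N(n)$.*

*Proof.* The function $\sigma=d\log(Q_n/H)/(\lambda\omega_0)$ is holomorphic and uniformly bounded for $|z|\ge2L_0$. It equals $1$ at infinity and solves (3.2). By Cauchy's estimates, $\sigma^k=1+O(1/n)$ for $|z|\ge3L_0$. Hence $\sigma$ and all $P_j$ are $1+O(1/n)$ there, and $q_j=O(|q_0|/n)$ for $j\neq0$.

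Now (3.5) gives $|Q_n/q_0-1|\le\epsilon_N(n)$ for $|z|\ge4L_0$. Together with (3.3) and Cauchy's estimates, this shows that $z\,\frac{d}{dz}\log(Q_n/\Psi_N)$ is bounded by $\epsilon_N(n)$ in $\mathcal E$. This function vanishes at infinity, so it is $O(\epsilon_N(n)/|z|)$. Integration from infinity completes the proof. ∎

### 3.4. The global formula

It remains to find admissible paths. Call a mode with $N=1$ *dominant* at a point if its modulus equals $M$ there. Until the proof of Theorem 2.2, $M$ refers to $N=1$. Fix a large constant $T$ and work in $\{r\ge T/2\}$.

Consider a path on which $|\arg(\lambda\omega_j)|\le\pi/(2k)$. There $\operatorname{Re}\lambda(\omega_j-\omega_i)\ge\kappa_0\,ds$ for $i\ne j$, with $\kappa_0=\kappa_0(k)>0$. By (3.3) and (3.4), $d\log|q_j/q_i|\ge\kappa_0\,ds/2$ wherever both modes are dominant. This gives a persistence property:

> **(P)** If $q_j$ is dominant at the start of such a path, it is the only dominant mode at every later point, and $d\log M\ge ds/2$ along the path.

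A *ray* is a geodesic with $\lambda\omega_j>0$ issuing from a point where $q_j$ is dominant. By (P), the direction of a ray at any later point is determined by that point. Hence two rays can meet only if one contains the initial point of the other.

Take the discs of Lemma 3.1(c). They lie in $\{r\le T_1\}$, where $T_1=CT$. Outside them $|d\log M|\le2\,ds$. Going around each disc along its boundary, we get
$$|\log M(z)-\log M(z')|\le2\operatorname{dist}(z,z')+CT\qquad\text{if }r(z),r(z')>T_1. \tag{3.6}$$

Given $z$ and a branch $\omega_j$, put $x=\lambda\int_z\omega_j$ and $t=c_0r(z)/4$. In the ball of radius $4t$ about $z$, define the segment
$$I_j=\{\operatorname{Re}x=t,\ |\arg x|\le\pi/(2k)\}.$$

**Lemma 3.5.** *There are constants $K_0$ and $T_2\ge T_1$ with the following property. If $r(z)>T_2$ and $q_j$ is dominant on $I_j$, then a segment from $z$ to some point of $I_j$, followed by a piece of a ray, is admissible for $K\ge K_0$ and stays in $\{r>T_1\}$. In particular, $j\in J(z)$.*

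*Proof.* Put $\rho=c_1r(z)$ with a small constant $c_1\le1/4$, and take $T_2$ so large that $\rho>T_1$. Start a ray from every point of $I_j$, and stop it if it reaches $r=\rho$.

On $I_j$ we have $\operatorname{Re}\lambda\omega_j=0$, so $\log M$ varies by $O(1)$ there. Every ray first moves a distance $2t$ straight away from $I_j$, during which $\log M$ increases by at least $t$. So no ray returns to $I_j$, and the rays are simple and disjoint.

A stopped ray has spent length at least $\rho$ in $\{r\le2\rho\}$. By Lemma 3.1(b), the initial points of the stopped rays have linear measure at most $C\rho$. For small $c_1$ this is less than the length of $I_j$, so some ray is never stopped.

Along that ray $M\to\infty$. Since $M$ is bounded on bounded subsets of $\{r\ge\rho\}$, the ray reaches $\mathcal E$. End it at its first point in $\mathcal E$. Its branch there is dominant, hence principal by Lemma 3.4.

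Let $\tau\ge\rho$. By (P) and (3.6), two points of this ray within distance $\tau$ of the same point of $\mathcal S$ differ in arclength by at most $C\tau$. In the same way, Lemma 3.1(a) shows that its total length is $O(n)$. Thus its part in $\{r\le\tau\}$ has length at most $C\tau$. Dyadic summation gives $\int r^{-2}ds\le C/\rho$. The initial segment contributes $O(1/r(z))$. ∎

*Proof of Theorem 2.2.* By (P) and Lemma 3.5, a branch dominant at $z$ belongs to $J(z)$. Now use the modes of order $N$.

Let $j\in J(z)$. Apply Lemma 3.3 to the chosen path, with $\Psi_N^{(j)}$ in the role of $\psi_0$. At the end of the path $|q_j/\Psi_N^{(j)}-1|\le\epsilon_N(n)$, by Lemma 3.4. In particular $\mu\ge1/8$. It follows that
$$|q_j(z)-\Psi_N^{(j)}(z)|\le\epsilon_N(r(z))\,M(z). \tag{3.7}$$

Let $j\notin J(z)$. Apply Lemma 3.3 to the segments from $z$ to $I_j$, with $\psi_j$ in the role of $\psi_0$. Fix the constant in $\epsilon=\epsilon_N(r(z))$ so that also $e^{-\kappa_0t}\le\epsilon$. If $|q_j(z)|\ge7\epsilon M(z)$, then on $I_j$
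$$|q_j/\psi_j|\ge6\epsilon\mu,\qquad|q_i/\psi_j|\le3\epsilon\mu\quad(i\neq j).$$
The $j$-th mode with $N=1$ would then be dominant on $I_j$, and Lemma 3.5 would give $j\in J(z)$. Hence $|q_j(z)|<7\epsilon M(z)$.

These two estimates imply $M(z)\le2\max_j|\Psi_N^{(j)}(z)|$. Summing them over $j$ gives (2.3). ∎

### 3.5. The zeros and the forest

*Proof of Theorem 2.3.* Let $\Sigma$ be the set of points outside the open discs at which at least two modes are dominant. It does not meet $\mathcal E$.

By (3.3) and (3.4), the gradients of $\log|q_j|$ for the dominant modes are close to distinct vertices of a regular $k$-gon. They are therefore in strictly convex position. So near a point with $l\ge2$ dominant modes, $\Sigma$ is a star of $l$ analytic arcs. Call the point a *branch point* if $l\ge3$. Enlarge the discs slightly, so that their boundaries are transversal to these arcs and avoid the branch points.

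In each disc, join the center by Euclidean segments to the other points of $\mathcal S$ in the disc and to the points of $\Sigma$ on its boundary. Together with $\Sigma$ and $\mathcal S$, this gives a finite graph $G$. Its vertices are the points of $\mathcal S$ and the branch points. Discard any closed curves without vertices, and delete edges lying on cycles one at a time until no cycle remains. The result is $\Gamma_n$.

By (P) and Lemma 3.5, a point outside $G$ with $r>T_2$ is joined to $\mathcal E$ by an admissible path avoiding $G$. So all bounded faces of $G$, and hence all its cycles, lie in $\{r\le T_2\}$. Consequently,
$$\Gamma_n\cap\{r>T_2\}=\Sigma\cap\{r>T_2\}. \tag{3.8}$$

*Number of edges.* For $k=2$ there are no branch points. In general, three given modes are dominant together at no more than one point of a unit ball. Indeed, their moduli are then comparable to $M$ in the ball, and $(\log|q_i/q_j|,\log|q_i/q_l|)$ is $C^1$-close to an invertible affine map. By Lemma 3.1(b), the number of vertices with $r\le T_2$ is bounded. The other vertices have degree at least $3$ in $\Gamma_n$, so they are no more numerous than the leaves. This bounds the number of edges.

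*The branch of $\omega$.* The dominant branch is single-valued outside the union of $G$ and the discs. So the total order of $R$ on each component of this union is divisible by $k$. The components of $\Gamma_n$ partition $\mathcal S$ in the same way. Hence the principal branch is single-valued in $\mathbb C\setminus\Gamma_n$. The paths just constructed show that it is the dominant branch where $r>T_2$.

*Length and shape of the edges.* Let $\tau\ge T$. From the arcs of $\Sigma\cap\{\tau<r\le2\tau\}$, issue rays of length $\tau/2$ to one side. By (P) they never meet $\Sigma$ again, so they are disjoint. They leave $\Sigma$ at an angle bounded below, and they stay within distance $C\tau$ of $\mathcal S$. By Lemma 3.1(b), this part of $\Sigma$ has length at most $C\tau$, with $C$ independent of $T$. Therefore $\Sigma$ has length $O(n)$, which completes (i), and
$$\int_\Sigma r^{-2}ds\le C/T.$$

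On an arc of $\Sigma$ where $q_i$ and $q_j$ are dominant,
$$0=d\log|q_i/q_j|=\operatorname{Re}\lambda(\omega_i-\omega_j)+O(r^{-2})\,ds.$$
So in the coordinate $\lambda\int(\omega_i-\omega_j)$ the arc stays within $C/T$ of a vertical line. Each of its points is the center of a flat ball of radius $c_0T$. For large $T$, the arc can thus be projected onto a geodesic at distance less than $1$. This proves (ii).

*The one-term formula.* Let $z\notin\Gamma_n$ and $r(z)>2T_2$. By (3.8), a single mode is dominant in the ball of radius $\min\{\operatorname{dist}(z,\Gamma_n),c_0r(z)\}$ about $z$. The corresponding mode of order $N$ has modulus at least $M/2$ there. Now (3.5) and (3.7) give (iv).

*The zeros.* By (iv), all zeros of $Q_n$ are within distance $C$ of $\Gamma_n$. Suppose that, along a sequence of polynomials, points $z_\nu\in\Gamma_n$ had distance to $\mathcal S\cup\{Q_n=0\}$ tending to infinity. Then $r(z_\nu)\to\infty$ and $z_\nu\in\Sigma$.

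By (3.3) and (3.4), in the flat coordinate $x$ centered at $z_\nu$, a subsequence of $Q_n/M(z_\nu)$ converges locally uniformly to $\sum_jb_j\exp(e^{2\pi ij/k}x)$, with at least two $b_j\neq0$. This sum has a zero by Hadamard's factorization theorem. That contradicts Hurwitz's theorem and proves (iii). ∎

## 4. Quantization conditions for Van Vleck polynomials

The formulas of Section 2 contain $V_n$ as a parameter. We now determine it for equation (1.1), with $p\ge2$.

Let $V^0$ be any monic polynomial of degree $p-1$ such that $AV^0$ has simple zeros. We use the notation of Section 2 with $V^0$, or a nearby monic $V$, in place of $V_n$. Constants in this section may depend on $V^0$.

A *$\theta$-line* is a maximal curve on which $e^{-i\theta}\omega$ is real. Fix $|\theta|<\pi/4$ such that no $\theta$-line of $V^0$ has both ends in $\mathcal S$. This excludes only countably many $\theta$. We use the following description [5, Sections 3.4–3.5]. Three $\theta$-lines $\gamma_{j1},\gamma_{j2},\gamma_{j3}$ leave each zero $v_j$ of $V^0$, one leaves each zero of $A$, and all of them go to infinity. They cut the plane into strips swept by $\theta$-lines running from infinity to infinity. Each side of a strip contains one point of $\mathcal S$.

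Number the $\gamma_{ji}$ counterclockwise. Continue $\omega$ and $\Psi_1$ from infinity along $\gamma_{ji}$, and put
$$E_{ji}=\lim_{z\to v_j,\ z\in\gamma_{ji}}(z-v_j)\Big(\int_{v_j}^z\omega\Big)^{-1/2}\Psi_1(z),$$
with the principal square root. By continuation in $V$ near $V^0$,
$$E_{ji}(V)=h_{ji}(V)\,e^{\lambda\beta_{ji}(V)}.$$
Here $\beta_{ji}$ is the value of $\xi$ at $v_j$ reached along $\gamma_{ji}$. Both $\beta_{ji}$ and $h_{ji}\ne0$ are holomorphic in $V$ and independent of $n$.

**Theorem 4.1.** *There are concentric balls $U'\Subset U$ about $V^0$ and an integer $m\ge1$ such that the following holds for large $n$.*

*(i) There are holomorphic functions $\varepsilon_{ji}=O(1/n)$ on $U$ such that $V\in U$ is a Van Vleck polynomial of index $n$ if and only if*
$$\sum_{i=1}^3(1+\varepsilon_{ji}(V))E_{ji}(V)=0,\qquad j=1,\dots,p-1. \tag{4.1}$$

*(ii) Every Van Vleck polynomial of index $n$ in $U'$ is within $Cn^{-1-1/m}$ of a solution of the explicit system*
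$$E_{j1}(V)+E_{j2}(V)+E_{j3}(V)=0,\qquad j=1,\dots,p-1. \tag{4.2}$$
*Conversely, every solution of (4.2) in $U'$ is within $Cn^{-1-1/m}$ of a Van Vleck polynomial of index $n$.*

Unlike in [8, Theorem 4.1], the arcs carrying the zeros may touch. At a fixed Euclidean distance from $\mathcal S$, replacing $V_n$ by the nearby solution of (4.2) changes each $\Psi_1^{(j)}$ by a factor $1+O(n^{-1/m})$. Thus (2.3) gives a strong asymptotic formula with no undetermined parameters.

For $p\ge3$ we do not obtain such a system near polynomials $V^0$ for which $AV^0$ has a multiple zero. Theorems 2.2 and 2.3 remain valid there.

### 4.1. The exact system

We prove (i). Near infinity every solution of (1.1) has the form
$$y=\Phi\,z^n(1+O(1/z))+(c_1+c_2\log z)\,y_\infty,\qquad y_\infty\sim z^{1-n-\alpha},$$
where the first term is a Laurent series. The coefficient $\Phi$ is unchanged by continuation around infinity. So a path to infinity defines a linear functional $\Phi$ on local solutions. It is a constant multiple of $W(\cdot,y_\infty)$, where
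$$W(y,\tilde y)=e^{\int B/A}\Big(y\frac{d\tilde y}{dz}-\tilde y\frac{dy}{dz}\Big).$$
In particular, it depends holomorphically on $V$.

Choose one $\theta$-line $L$ of $V^0$ inside each strip. For $U$ small and $n$ large, $\operatorname{Re}\lambda\xi$ is monotone on $L$ for all $V\in U$. Equation (3.1) reads $w''=(\lambda^2+g)w$, where $g=O(1/z)$ at infinity, so $\int_L|g\,d\xi|\le C$. The Liouville–Green theorem [11, Chapter 6, Theorem 11.1] gives solutions $e^{\pm\lambda\xi}(1+\eta_\pm)$ on $L$ with
$$|\eta_\pm|,\ |\eta_\pm'/\lambda|\le\exp\Big(|\lambda|^{-1}\int_L|g\,d\xi|\Big)-1=O(1/n).$$

Hence the functionals $\Phi_\pm$ of the two ends of $L$ are linearly independent. Their dual basis is
$$y_\pm=\Psi^\pm(1+O(1/n))\quad\text{on }L, \tag{4.3}$$
with the corresponding estimate for derivatives. Here $\Psi^\pm$ is the continuation of $\Psi_1$ from the end $\pm$. Put $y_L=y_++y_-$. A Heine–Stieltjes polynomial must equal $y_L$ on every $L$.

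The lines $L$ cut the plane into simply connected regions. There is one with three sides around each $v_j$, and one with a single side around each zero $a$ of $A$.

The exponents at $a$ are $0$ and $1-B(a)/A'(a)$, so some nonzero solution is holomorphic in the region containing $a$. The two ends of its side $L$ can be joined within the region near infinity. Therefore $\Phi_+=\Phi_-$ on this solution, which is thus a multiple of $y_L$. So **$y_L$ is always holomorphic at $a$.**

In the region containing $v_j$, the ends define three functionals $\Phi_1,\Phi_2,\Phi_3$, corresponding to $\gamma_{j1},\gamma_{j2},\gamma_{j3}$. Suppose that for each $j$ some solution satisfies $\Phi_1=\Phi_2=\Phi_3=1$. Then the $y_L$ glue to an entire solution. Since infinity is a regular singular point and $\Phi=1$, it is a monic polynomial of degree $n$. So this condition is necessary and sufficient.

To compute it, drop the index $j$ and read $i$ modulo $3$. Let $\Psi^{(i)}$ and $\omega^{(i)}$ be continued along $\gamma_i$, and put $x_i=\int_v^z\omega^{(i)}$. Between $\gamma_i$ and $\gamma_{i+1}$ the Wronskian
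$$W(\Psi^{(i)},\Psi^{(i+1)})=-2\lambda\,e^{\int B/A}\,\Psi^{(i)}\Psi^{(i+1)}\,\omega^{(i)}/dz$$
is constant. As $z\to v$ in this sector,
$$\Psi^{(i)}\sim\frac{E_i\,x_i^{1/2}}{z-v},\qquad\arg x_{i+1}=\arg x_i-\pi,\qquad x_i^2\sim\tfrac49R'(v)(z-v)^3.$$
So the Wronskian equals $bE_iE_{i+1}$, with $b\ne0$ independent of $i$. By (4.3),
$$\Phi_i\wedge\Phi_{i+1}=\frac{1+O(1/n)}{bE_iE_{i+1}}\,W.$$

The only linear relation among the three functionals is $\sum_i(\Phi_{i+1}\wedge\Phi_{i+2})\Phi_i=0$. It now becomes $\sum_i(1+\varepsilon_i)E_i\Phi_i=0$. Hence the value $(1,1,1)$ is attained exactly when (4.1) holds. ∎

### 4.2. Stability of the solutions

For a polynomial $X$ of degree at most $p-2$, let $b_{ji}(X)$ be the derivative of $\beta_{ji}$ at $V\in U$ in the direction $X$. It is the integral of $X\omega/(2V)$ from infinity to $v_j$ along $\gamma_{ji}$. The next lemma is a form of Riemann's bilinear relation.

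**Lemma 4.2.** *If the points $b_{j1}(X),b_{j2}(X),b_{j3}(X)$ are collinear for every $j$, then $X=0$.*

*Proof.* Across each strip, join the two points of $\mathcal S$ on its sides. Since each $L$ separates the plane, these arcs form a tree with vertex set $\mathcal S$. We deform it continuously with $V$.

The function $f=\int_\infty^zX\omega/(2V)$ is single-valued off the tree. It has one boundary value at each zero of $A$, and the three values $b_{ji}$ at $v_j$. On each edge $\omega_+=-\omega_-$, so $f_++f_-$ is constant. The two sides of an edge therefore contribute to $\oint\bar f\,df$ the increment of $\frac12\overline{(f_++f_-)}(f_+-f_-)$ along it. Collecting these terms at the vertices, Green's formula gives
$$\iint_{\mathbb C}|f'|^2\,dx\,dy=\pm\frac12\sum_j\sum_{i=1}^3\operatorname{Im}\big(\overline{b_{ji}}\,b_{j,i+1}\big).$$
The right side is a sum of signed areas of degenerate triangles. Hence $f'=0$. ∎

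**Lemma 4.3.** *If no row of the matrix $(c_{ji})$ vanishes, the system*
$$\sum_{i=1}^3c_{ji}\,e^{b_{ji}(X)}=0,\qquad j=1,\dots,p-1, \tag{4.4}$$
*has only isolated solutions.*

*Proof.* Otherwise take a counterexample with the fewest nonzero $c_{ji}$. Its zero set has an irreducible component $Z$ of positive dimension, which is connected and unbounded. No equation has just one term. In an equation with two terms, the difference of the two exponents is constant on $Z$.

In an equation with three terms, the real parts of the differences of exponents are bounded on $Z$. Indeed, suppose that one of them is unbounded along $X_\nu\in Z$. Translate by $X_\nu$, normalize each row to have maximal modulus $1$, and pass to a limit. The limit system has fewer nonzero coefficients. Its zero set, like each $Z-X_\nu$, meets every sphere about the origin. This contradicts minimality.

Now let $X$ be a limit of $X_\nu/\|X_\nu\|$, where $X_\nu\to\infty$ in $Z$. For each $j$, either two of the $b_{ji}(X)$ coincide, or all three have the same real part. Lemma 4.2 gives $X=0$, a contradiction. ∎

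*Proof of Theorem 4.1(ii).* For $V\in\overline{U'}$, substitute $V+X/\lambda$ in (4.1) and (4.2), and divide the $j$-th equations by $\max_i|E_{ji}(V)|$. On $\|X\|\le1$, both resulting maps are within $O(1/n)$ of the same map (4.4) with normalized rows. Such maps form a compact family $\mathcal F$.

Let $F\in\mathcal F$ and $F(0)=0$. By Lemma 4.3 this zero has a finite multiplicity $m_F$. Every holomorphic map $G$ close to $F$ takes each small value $u$ exactly $m_F$ times in a fixed small ball, at points $X_l(u)$.

For a linear form $\phi$ of norm $1$, the product $\prod_l\phi(X_l(u))$ is bounded and holomorphic in $u$, and it vanishes at $u=G(0)$. So its value at $u=0$ is $O(\|G(0)\|)$. Choose $\phi$ with $|\phi(X_l(0))|\ge c\|X_l(0)\|$ for all $l$. It follows that $G$ has a zero of norm at most $C\|G(0)\|^{1/m_F}$.

Cover $\{F\in\mathcal F:F(0)=0\}$ by finitely many such neighborhoods, and let $m$ be the largest $m_F$ used. If $V$ solves one of the two systems, the map $G$ of the other satisfies $G(0)=O(1/n)$. For large $n$ it lies in one of these neighborhoods. It therefore has a zero $X=O(n^{-1/m})$. ∎

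### 4.3. The case $p=2$

Let $a_0,a_1,a_2$ be non-collinear, $V=z-v$ and $\rho_j=B(a_j)/A'(a_j)$. We use the following facts from [9, Section 8], [14] and [8, Proposition 4.2].

The Van Vleck zeros accumulate only on three arcs $\ell_j$, which join the $a_j$ to the Chebotarev center $v^*$. For $v\in\ell_j$, $\sqrt R$ is the Cauchy transform of a probability measure $\mu_v$. If $v\ne v^*$, its support consists of two disjoint trajectories of $-R\,dz^2$. One joins $v$ to $a_j$, and the other joins the remaining poles. If $v=v^*$, the support is a star of three trajectories joining $v^*$ to $a_0,a_1,a_2$, which we number counterclockwise.

Let $w_j(v)$ be the period of $\omega/(2\pi i)$ around the trajectory from $v$ to $a_j$. It is holomorphic and univalent near $\ell_j$, vanishes at $a_j$, and is positive elsewhere on $\ell_j$. Put
$$t_j(v)=\exp\big(2\pi i(\lambda w_j(v)-\rho_j/2)\big).$$

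**Theorem 4.4.** *(i) Near $v^*$, equation (4.2) is*
$$1-t_0(v)+t_0(v)t_1(v)=0. \tag{4.5}$$
*In a fixed neighborhood of $v^*$, every Van Vleck zero is within $O(n^{-3/2})$ of a root of (4.5), and conversely.*

*(ii) Every compact subarc of $\ell_j\setminus\{v^*\}$, which may contain $a_j$, has a neighborhood with the following property. Each Van Vleck zero in it is within $C/n^2$ of a solution of*
$$\lambda w_j(v)=\nu+\rho_j/2,\qquad\nu=0,1,2,\dots, \tag{4.6}$$
*and each solution of (4.6) in it is within $C/n^2$ of exactly one Van Vleck zero.*

The distances here are Euclidean. The two parts together account for all Van Vleck zeros, and (ii) contains the conjecture that closes [8].

*Proof.* Let $u(z)=\int\log|z-x|\,d\mu_v(x)$. Off the support, $u=\operatorname{Re}\xi$. Since $\mu_v\geq 0$, $u$ increases when one leaves the support transversally. So a $\theta$-line along which $u$ increases never arrives at the support.

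*The center.* For $v=v^*$, the three $\theta$-lines alternate with the arms of the star and do not meet them. Let the arm to $a_0$ lie between $\gamma_1$ and $\gamma_2$. Continue $\Psi^{(1)}$ counterclockwise around this arm to $\gamma_2$, where it becomes $\Psi^{(2)}$. Then continue around $v$ back to $\gamma_1$.

The whole loop multiplies $\Psi^{(1)}$ by $t_0$. On its last part, $\arg x_2$ increases by $2\pi$. Hence $E_2=-t_0E_1$, and likewise $E_3=-t_1E_2$. This gives (4.5). By Lemma 4.2 the three exponents in (4.4) are distinct, so its zeros have multiplicity at most $2$. Thus we may take $m=2$.

*Interior points of $\ell_0$.* Along the two $\theta$-lines $\gamma_1,\gamma_2$ adjacent to the trajectory from $v$ to $a_0$, the function $u$ increases. Hence $\operatorname{Re}\beta_1=\operatorname{Re}\beta_2=u(v)$.

Along $\gamma_3$ it first decreases, so $\gamma_3$ must cross the other trajectory. That trajectory therefore lies on the same side of $\gamma_1\cup\gamma_2$ as $\gamma_3$, and $E_2=-t_0E_1$ as before. Moreover,
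$$\operatorname{Re}\beta_3=\lim_{z\to\infty,\ z\in\gamma_3}\Big(u(z)-\int_v^z|du|\Big)<u(v).$$
So $E_3/E_1$ is exponentially small nearby, and (4.1) becomes $t_0=1+O(1/n)$ with a holomorphic error. Since $w_0'\neq0$, Rouché's theorem gives (ii) near such a point.

*The endpoint $a_0$.* For $v=a_0$, the $0$-line through $a_0$ is a branch of a hyperbola with foci $a_1,a_2$, or a straight line. It separates $a_1$ from $a_2$. Bend it slightly near $a_0$ into two curves $L',L''$ that coincide except along the sides of a small lens $D\ni a_0$. We keep $\overline D$ disjoint from $[a_1,a_2]$. For $v$ close to $a_0$, (4.3) holds on both curves.

Let $z_0$ be the tip of $D$ nearer to $[a_1,a_2]$ along the curves, and let $+$ be the end beyond $D$. This end defines two functionals $\Phi',\Phi''$ on solutions near $z_0$, one along each curve. With suitable labelling, the two continuations of $\Psi^+$ to $z_0$ have ratio $t_0$. On $\partial D$, $\Psi^-$ is exponentially smaller than $\Psi^+$. Expanding $y_{L'}$ in the basis (4.3) of $L''$ and evaluating at $z_0$, we get
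$$\Phi''(y_{L'})=t_0\,(1+O(1/n)).$$

So the necessary condition that $y_{L'}=y_{L''}$ near $z_0$ has exactly one root within $O(n^{-2})$ of each solution of (4.6) with $\nu\in\mathbb Z$, and no other roots. At such a root, $\log\Psi^+$ increases by $2\pi i\nu+O(1/n)$ along $\partial D$. If the root is a Van Vleck zero, then $Q_n$ has $\nu$ zeros in $D$, so $\nu\ge0$.

Conversely, let $\nu\ge0$, and first assume $\rho_0\notin\mathbb Z$. If $\Phi'=\Phi''$, then $\chi=e^{\int B/A}y_\infty/A$, continued from the end $+$, is single-valued around $D$. Its possible exponents at $a_0$ are $0$ and $\rho_0-1$, so it is holomorphic in $D$. But (4.3) gives
$$\chi=\frac{\mathrm{const}}{A\sqrt R\,\Psi^+}\,(1+O(1/n))\quad\text{on }\partial D,$$
whose winding number is $-1-\nu<0$. Hence $\Phi'\ne\Phi''$.

The kernel of $\Phi'-\Phi''$ is thus one-dimensional. It contains both $y=y_{L'}=y_{L''}$ and a nonzero solution holomorphic in $D$. So $y$ is holomorphic in $D$. As in Section 4.1, it is also holomorphic on the sides of $L'$ and $L''$ containing $a_1$ and $a_2$. Thus $y$ is entire, and it is a Heine–Stieltjes polynomial.

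For integer $\rho_0$, add a small constant to $B$ and let it tend to zero. The estimates are locally uniform in $B$, and the simple root found above depends continuously on $B$. Being a Van Vleck zero is a closed condition: for large $n$ it is the vanishing of a determinant on polynomials of degree at most $n$. This proves the claim at $a_0$.

The arcs $\ell_1,\ell_2$ are treated in the same way, and a finite covering gives (ii). ∎
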